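# On balanced sampling with explicit second-order inclusion probabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The second-order inclusion probabilities of the cube method are known only in special cases, and inference usually rests on a variance approximation of Deville and Tillé. We show that this approximation, completed by a ridge term for the rounding error, is the exact variance of a sampling design. The result holds for every population, all inclusion probabilities and any number of balancing variables, under one normalization of the ridge term whose constant is optimal. The design has positive, explicit second-order inclusion probabilities. A fixed-size version shows in particular that Hájek's product formula is exact for some design as soon as $\sum\pi_k(1-\pi_k)$ exceeds an absolute constant. We also give an approximating algorithm, a dimension-free normal approximation, and an unbiased and consistent variance estimator.

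## 1. Introduction

A sampling design is balanced if the Horvitz–Thompson (HT) estimator reproduces the known totals of $q$ auxiliary variables $x_k$, up to a rounding error. The cube method of Deville and Tillé [12] achieves this for any inclusion probabilities $\pi_k$. Its second-order inclusion probabilities $\pi_{kl}$ are regarded as intractable (Tillé and Wilhelm [24]), so the variance has to be simulated (Breidt and Chauvet [4]) or approximated. With $\check y_k=y_k/\pi_k$ and $\check x_k=x_k/\pi_k$, Deville and Tillé [13] proposed
$$V_{app}=\min_\beta\sum_k b_k(\check y_k-\check x_k'\beta)^2. \tag{1.1}$$
In the most refined version, the weights $b_k$ are adjusted so that the coefficient of $\check y_k^2$ is $\pi_k(1-\pi_k)$. When the sample size is the only constraint, this gives the product formula $\pi_k\pi_l-\pi_{kl}=c_kc_l$ of Hájek [14, 15]. The derivation of (1.1) assumes exact balance, maximum entropy and a normal approximation.

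Exact results are scarce. Chauvet [7] obtained the $\pi_{kl}$ of ordered pivotal sampling, which is the cube method with the size constraint alone. Many of them vanish, which rules out unbiased variance estimation. Determinantal designs (Loonis and Mary [19]) have explicit $\pi_{kl}$, but allow only nonpositive covariances. One may also prescribe the $\pi_{kl}$ and look for a design numerically (Bondesson [3]). However, deciding whether a design exists is NP-complete in general (Pitowsky [22]), and the classical sufficient conditions require weak total correlation (Kuna, Lebowitz and Speer [18]).

For general balancing variables, the available results are inequalities and limit theorems. Harshaw, Sävje, Spielman and Zhang [16] bounded the variance under the Gram–Schmidt walk of Bansal, Dadush, Garg and Lovett [2] by a ridge regression loss. Their bound does not reflect small inclusion probabilities. Rao and Zhang [23] obtained an operator norm bound that does, up to constant factors. Central limit theorems were proved for this walk with $\pi_k=1/2$ [6, 16], and for the cube method under a linear model [10].

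We reverse the usual question, and look for a design whose variance is given by the formula. Since exact balance is generally impossible, (1.1) has to be completed by a rounding term. Let $\Omega$ be any positive definite matrix with $\check x_k'\Omega^{-1}\check x_k\le1$ for all $k$. We prove that there is a design with inclusion probabilities $\pi_k$ such that
$$\pi_{kl}=\pi_k\pi_l-b_kb_l\,\check x_k'\Big(\Omega+\sum_jb_j\check x_j\check x_j'\Big)^{-1}\check x_l,\qquad k\ne l, \tag{1.2}$$
and such that, for every variable $y$,
$$V(\hat t_{y\pi})=\min_\beta\Big\{\sum_kb_k(\check y_k-\check x_k'\beta)^2+\beta'\Omega\beta\Big\}. \tag{1.3}$$
The weights solve the same kind of diagonal equation as in [13]. These are identities in a finite population, with no further assumption, and the constant 1 cannot be increased. The sample size of this design is random, although its variance can be kept below 2. We also obtain a design of exactly fixed size, with constants that are absolute but not sharp. To our knowledge, existence was not known even for Hájek's formula.

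The design comes from a splitting procedure in the sense of Deville and Tillé [11]. We attach a candidate matrix of second moments to each point of the cube. We then choose the random directions so that this matrix is preserved in expectation, along with the inclusion probabilities. Steering a walk by a semidefinite matrix goes back to Bansal [1], and ridge penalties were brought into balanced sampling by Breidt and Chauvet [5]. The diagonal equation also appears in the adaptive TAP approximation of Opper and Winther [20].

Section 2 sets the notation and defines the weights. The splitting procedure is constructed in Section 3, and the landing step needed for a fixed size in Section 4. The main theorems are proved in Section 5. Section 6 draws the consequences for inference.

## 2. Notation

Let $U=\{1,\dots,N\}$ and $\pi\in(0,1)^N$. A random sample $S$ has indicator vector $1_S$. For a variable $y$ we write $z=(\check y_1,\dots,\check y_N)'$, so that $\hat t_{y\pi}=z'1_S$ and $t_y=z'\pi$. For $p\in[0,1]^N$, let $d_k(p)=p_k(1-p_k)$ and $d(p)=\sum_kd_k(p)$.

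The semidefinite order is denoted by $\preceq$, and the entrywise product by $\circ$. We often use Schur's theorem that $\circ$ preserves positive semidefiniteness. The letter $C$ stands for absolute constants.

The auxiliary information consists of arbitrary vectors $a_1,\dots,a_N\in\mathbb R^q$, and $\varepsilon=\max_k\|a_k\|^2$. Formulas (1.2) and (1.3) correspond to $a_k=\Omega^{-1/2}\check x_k$. For weights $b\in[0,1/3]^N$, let $B=\operatorname{diag}(b)$ and $m=\sum_kb_k$. We treat two cases together.

*Case I (random size).* We assume $\varepsilon\le1$, and put $\mathcal K=[0,1]^N$ and
$$H_{kl}=a_k'\Gamma^{-1}a_l,\qquad\Gamma=I+\sum_jb_ja_ja_j'. \tag{2.1}$$

*Case II (fixed size).* We assume $\varepsilon\le1/32$, consider only weights with $m\ge8$, and put $\mathcal K=\{p\in[0,1]^N:d(p)\ge8\}$. The matrix $H$ is given by (2.1), with $(1,a_k')'$ in place of $a_k$ and $\operatorname{diag}(0,I)$ in place of $I$. Equivalently, with $\bar a=m^{-1}\sum_jb_ja_j$,
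$$H_{kl}=\frac1m+(a_k-\bar a)'\Big\{I+\sum_jb_j(a_j-\bar a)(a_j-\bar a)'\Big\}^{-1}(a_l-\bar a). \tag{2.2}$$
In particular $|H_{kl}-1/m|\le4\varepsilon$ and $H_{kk}\le1/4$.

In both cases $H\succeq0$ and $HBH\preceq H$. We write
$$h_k=H_{kk},\qquad\kappa_k=b_kh_k,\qquad J=I-BH,\qquad M(b)=B-BHB.$$
The normal equations of ridge regression give
$$z'M(b)z=\min\Big\{\sum_kb_k(z_k-\alpha-a_k'\beta)^2+\|\beta\|^2\Big\}. \tag{2.3}$$
The minimum is over $\beta$ with $\alpha=0$ in Case I, and over $(\alpha,\beta)$ in Case II. The vector of residuals is $J'z$. Thus $0\preceq M\preceq B$, and in Case II we have $J'\mathbf 1=0$ and $M\mathbf 1=0$.

Along a smooth path of weights, $\dot H=-H\dot BH$ and $\dot J=-J\dot BH$. Therefore
$$\dot M=J\dot BJ',\qquad\ddot M=J\ddot BJ'-2J\dot BH\dot BJ'. \tag{2.4}$$

**Lemma 2.1.** *For each $p\in\mathcal K$ there is a unique vector of weights $b=b(p)$ such that*
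$$b_k(1-\kappa_k)=d_k(p),\qquad k\in U. \tag{2.5}$$
*It satisfies $h_k+\kappa_k\le1$, $\kappa_k\le1/4$ and*
$$d_k\le b_k\le\frac{d_k}{1-d_k}\le\min(p_k,1-p_k). \tag{2.6}$$
*The matrix $J\circ J$ is invertible, and $b(p)$ is smooth on $\mathcal K$. The third derivative of any entry of $M(b(p))$ along a unit vector is at most $CN^4$ in absolute value.*

*Proof.* We first show that all weights satisfy
$$h_k\le(1+b_k)^{-1},\qquad\sum_lb_lH_{kl}^2\le1/4. \tag{2.7}$$
In Case II this follows from $h_k\le1/4$ and $HBH\preceq H$. In Case I, the first inequality follows from $\Gamma\succeq I+b_ka_ka_k'$. For the second, the Cauchy–Schwarz inequality gives $h_k^2\le a_k'\Gamma^{-2}a_k$, so that
$$(HBH)_{kk}=h_k-a_k'\Gamma^{-2}a_k\le h_k-h_k^2\le 1/4.$$
It follows that $h_k+\kappa_k\le1$ and $\kappa_k\le b_k/(1+b_k)\le1/4$.

Equation (2.5) says that $b$ is a fixed point of $b\mapsto(d_k+b_k\kappa_k)_k$. Any fixed point lies in the box $\prod_k[d_k,1/3]$, which is mapped into itself because $1/4+1/12=1/3$. By (2.4), the Jacobian of the map is $I-J\circ J$. The absolute sum of its column $l$ is
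$$1-(1-\kappa_l)^2+\sum_{k\ne l}b_k^2H_{kl}^2\le\frac7{16}+\frac1{12}<\frac23 .$$
The map is thus a contraction in $\ell^1$. This gives existence, uniqueness and continuity in $p$, and shows that $(J\circ J)^{-1}$ has $\ell^1$ operator norm at most 3. Smoothness follows from the implicit function theorem, and (2.6) from $b_k\ge d_k\ge b_k/(1+b_k)$.

Since $|H_{kl}|\le1$ and $\partial H_{kl}/\partial b_j=-H_{kj}H_{jl}$, the partial derivatives of $M_{kl}(b)$ up to order three are bounded by $C$. Differentiating (2.5) one, two and three times along a unit vector then bounds the successive derivatives of $b$ in $\ell^1$ by $CN^{1/2}$, $CN^2$ and $CN^{7/2}$. The chain rule gives the last assertion. ∎

The candidate covariance and second-moment matrices at $p$ are
$$\Delta(p)=M(b(p)),\qquad F(p)=\Delta(p)+pp'.$$
By (2.5), $F_{kk}(p)=p_k$. Our aim is to find a design with $E(1_S1_S')=F(\pi)$.

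## 3. Moment-preserving splitting

Fix a point $p\in\mathcal K$ that is not a vertex of the cube. A unit with $p_k\in\{0,1\}$ is called decided. Its weight is zero, and it has no effect on the other units. In Lemmas 3.1 and 3.2 we therefore restrict all vectors and matrices to the undecided units, so that $B$ is invertible.

Let $s_k=1-2p_k$. When $p$ moves in a direction $v$, equations (2.4) and (2.5) give
$$\dot b=Lv,\qquad L=(J\circ J)^{-1}\operatorname{diag}(s).$$
Define a linear map on symmetric matrices by
$$\mathcal T(X)=J\{(LXL')\circ H\}J'.$$
It preserves positive semidefiniteness. Moreover $\mathcal T(vv')=J\dot BH\dot BJ'$, which is the curvature term in (2.4). The construction rests on the next lemma.

**Lemma 3.1.** *Let $\rho=\max_k(h_k+\kappa_k^2)$. Then $\rho<1$, and for every $X\succeq0$,*
$$\operatorname{tr}\{B^{-1}\mathcal T(X)\}\le\rho\operatorname{tr}(B^{-1}X).$$

*Proof.* If $h_k>0$, then $h_k+\kappa_k^2<h_k+\kappa_k\le1$. If $h_k=0$, then $\kappa_k=0$. Hence $\rho<1$.

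By linearity we may take $X=vv'$. Put $u=B^{-1}v$, $r=B^{-1}Lv$, $R=\operatorname{diag}(r)$ and
$$K=B^{1/2}HB^{1/2},\qquad P=I-K=B^{-1/2}JB^{1/2}.$$
Then $0\preceq K\preceq I$ and $K_{kk}=\kappa_k$. The relation $(J\dot BJ')_{kk}=s_kv_k$ becomes $(PRP)_{kk}=s_ku_k$, that is,
$$(1-2\kappa_k)r_k=s_ku_k-g_k,\qquad g_k=(KRK)_{kk}. \tag{3.1}$$
Let $w_k=(KRKRK)_{kk}$. The number $g_k$ is the inner product of the $k$th columns of $K^{1/2}$ and $K^{1/2}RK$. Together with $K^2\preceq K\preceq I$, this gives
$$g_k^2\le\kappa_kw_k,\qquad\sum_kw_k\le\operatorname{tr}(KRKR)\le\sum_k\kappa_kr_k^2. \tag{3.2}$$

Apply the Cauchy–Schwarz inequality to (3.1), and multiply by $\kappa_k=b_kh_k$. We obtain
$$\kappa_k(1-2\kappa_k)^2r_k^2\le(h_ks_k^2+\kappa_k^2)(b_ku_k^2+w_k).$$
By (2.5), $(1-2\kappa_k)^2=1-4h_kd_k$. Since $s_k^2=1-4d_k$,
$$h_ks_k^2+\kappa_k^2=h_k+\kappa_k^2-4h_kd_k\le\rho-4\rho h_kd_k=\rho(1-2\kappa_k)^2.$$
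As $1-2\kappa_k>0$, we conclude that $\kappa_kr_k^2\le\rho(b_ku_k^2+w_k)$. Finally, $P^2\preceq P$ and (3.2) give
$$\operatorname{tr}\{B^{-1}\mathcal T(vv')\}=\operatorname{tr}(P^2RKR)\le\sum_k\kappa_kr_k^2-\operatorname{tr}(KRKR)\le\rho\sum_kb_ku_k^2,$$
and the last sum equals $v'B^{-1}v$. ∎

By Lemma 3.1, the series of positive semidefinite matrices
$$Q=Q(p)=\sum_{j\ge0}\mathcal T^j(JBJ')$$
converges. Its sum is the unique symmetric solution of the linear equation
$$Q=JBJ'+\mathcal T(Q). \tag{3.3}$$
We have $Q\ne0$, since $J_{kk}\ge3/4$. In Case II we also have $Q\mathbf 1=0$, since $J'\mathbf 1=0$. For a smooth function $\psi$, let $\mathcal L\psi=\operatorname{tr}(Q\nabla^2\psi)$.

**Lemma 3.2.** *For all $k$ and $l$, $\mathcal LF_{kl}=0$.*

*Proof.* By (2.4), the second derivative of $F$ in a direction $v$ is
$$J\ddot BJ'-2\mathcal T(vv')+2vv',$$
where $\ddot B$ is diagonal. Write $Q$ as a sum of matrices $vv'$, and add the corresponding expressions. By (3.3), the result is $\mathcal LF=J\operatorname{diag}(\lambda)J'$ for some vector $\lambda$.

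The diagonal of $F$ is linear in $p$, so the diagonal of $\mathcal LF$ vanishes. This means that $(J\circ J)\lambda=0$, whence $\lambda=0$. ∎

From now on $Q$ is extended by zeros to the decided units. Lemma 3.2 remains true, because an entry of $F$ that involves a decided unit is affine in the undecided coordinates.

In Case II, the algorithm below uses a threshold $d_0\ge8$, and we assume $d(\pi)\ge d_0$.

> **Algorithm 1.** Moment-preserving splitting with step $0<\eta\le N^{-1/2}$.
>
> Start at $\pi(0)=\pi$. Given $p=\pi(t)$, proceed as follows.
>
> 1. Stop if $p$ is a vertex (Case I), or if $d(p)\le d_0+1$ (Case II).
> 2. Write $Q(p)=\sum_j\mu_jv_jv_j'$, with $\mu_j>0$ and orthonormal $v_j$.
> 3. Let $\lambda_j^\pm$ be the largest $\lambda\le\eta$ such that $p\pm\lambda v_j\in[0,1]^N$.
> 4. Draw $j$ with probability proportional to $\mu_j/(\lambda_j^+\lambda_j^-)$.
> 5. Set $\pi(t+1)=p+\lambda_j^+v_j$ with probability $\lambda_j^-/(\lambda_j^++\lambda_j^-)$. Otherwise set $\pi(t+1)=p-\lambda_j^-v_j$.

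The $\lambda_j^\pm$ are positive, because $v_j$ vanishes on the decided units. Each step has length at most $\eta$, conditional mean zero and conditional covariance $\gamma_tQ(\pi(t))$, where $\gamma_t^{-1}=\sum_j\mu_j/(\lambda_j^+\lambda_j^-)$.

Let $T$ be the stopping time. In Case II, each step preserves $\sum_kp_k$ and changes $d(p)$ by at most $\eta\sqrt N\le1$. Hence the walk stays in the convex set $\mathcal K$, and $d_0\le d(\pi(T))\le d_0+1$.

**Lemma 3.3.** *We have $E(T)\le N/(4\eta^2)+2N$ and $E\pi(T)=\pi$. If the third derivatives of $\psi$ along unit vectors are bounded by $C_\psi$ on $\mathcal K$, then*
$$\Big|E\psi(\pi(T))-\psi(\pi)-\frac12E\sum_{t<T}\gamma_t\mathcal L\psi(\pi(t))\Big|\le C_\psi N\eta. \tag{3.4}$$
*In particular, $|EF_{kl}(\pi(T))-F_{kl}(\pi)|\le CN^5\eta$.*

*Proof.* The walk is a martingale in the cube, so the expected sum of its squared step lengths is at most $N/4$. The steps with $\lambda_j^+=\lambda_j^-=\eta$ thus number at most $N/(4\eta^2)$ on average. Any other step decides a new unit with conditional probability at least $1/2$, so there are at most $2N$ of these on average. Optional stopping gives $E\pi(T)=\pi$.

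Now expand $\psi$ to second order at each step. The linear terms have mean zero, and the remainder is at most $C_\psi\eta$ times the squared step length. This proves (3.4). The last assertion follows from Lemmas 2.1 and 3.2. ∎

## 4. Perturbed rejective sampling

This section is needed only for Case II. It shows that every matrix close enough to Hájek's approximation, with the right diagonal and row sums, is the covariance matrix of a design.

Let $p\in(0,1)^N$ have an integer sum $n$, and write $d_k=d_k(p)$ and $d=d(p)$. There is a vector $p^*\in(0,1)^N$ with sum $n$ such that Poisson sampling with parameter $p^*$, conditioned on size $n$, has inclusion probabilities $p$ (Chen, Dempster and Liu [9]). This is rejective sampling, and we denote its covariance matrix by $\Delta^{rej}$.

Let $S$ and $S'$ be two independent rejective samples. Their symmetric difference $D$ has an even size $2\nu$. The probability of a pair $(S,S')$ of samples of size $n$ depends only on $1_S+1_{S'}$. Therefore, given $S\cap S'$ and $D$, the set $S\cap D$ is uniform among the subsets of $D$ of size $\nu$.

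All terms $o(1)$ below tend to zero as $d\to\infty$, uniformly in every other quantity. Formula (4.2) is due to Hájek [14]; we include a short derivation.

**Lemma 4.1.** *For any set $G$ of at most four units, and any $k\ne l$,*
$$pr(G\subset D,\ \nu\le2d)=\{1+o(1)\}\prod_{j\in G}2d_j, \tag{4.1}$$
$$\Delta^{rej}_{kl}=-\{1+o(1)\}\,d_kd_l/d. \tag{4.2}$$

*Proof.* We use two facts about a sum $W$ of independent Bernoulli variables with variance $\sigma^2$; see Pitman [21]. First, if $EW$ is an integer, then it is a mode of $W$. Second, with $\varphi$ the standard normal density,
$$\sup_j|\sigma\,pr(W=j)-\varphi\{(j-EW)/\sigma\}|\le C/\sigma .$$

Let $d^*=d(p^*)$. By the first fact and Chebyshev's inequality, conditioning a Poisson sample on size $n$ multiplies probabilities by at most $C(1+d^*)^{1/2}$. Hence
$$d\le\sum_k\min(p_k,1-p_k)\le Cd^*(1+d^*)^{1/2},$$
and $d^*\to\infty$.

Apply the second fact to the Poisson sample sizes in $U$ and in $U\setminus G$. It shows that each value of $S\cap G$ has $1+o(1)$ times its Poisson probability. Taking single units gives $d_k\sim d_k(p^*)$ and $d\sim d^*$. It then follows that $pr(G\subset D)\sim\prod_{j\in G}2d_j$.

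For two unconditioned Poisson samples, the events $\{j\in D\}$ are independent, with probabilities $2d_j(p^*)$. Bernstein's inequality and the bound on the effect of conditioning yield
$$pr\{|\nu-d^*|>(d^*)^{2/3}\mid G\subset D\}\le Cd^*\exp\{-(d^*)^{1/3}/C\}=o(1/d).$$
This proves (4.1). It also proves (4.2), because the conditional uniformity of $S\cap D$ gives
$$\Delta^{rej}_{kl}=\frac12E\{(1_S-1_{S'})_k(1_S-1_{S'})_l\}=-\frac12E\Big[\frac{1\{k,l\in D\}}{2\nu-1}\Big].\qquad∎$$

**Lemma 4.2.** *There is an absolute constant $d_1$ with the following property. Let $d\ge d_1$, and let $\Sigma$ be a symmetric matrix with $\Sigma_{kk}=d_k$, $\Sigma\mathbf 1=0$ and*
$$\Big|\Sigma_{kl}+\frac{d_kd_l}d\Big|\le\frac1{64}\frac{d_kd_l}d,\qquad k\ne l.$$
*Then $\Sigma$ is the covariance matrix of a design of size $n$ with inclusion probabilities $p$.*

*Proof.* Let $\mathcal E$ be the space of symmetric matrices with zero diagonal and zero row sums, with the norm
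$$\|X\|_*=\max_{k\ne l}\frac{d\,|X_{kl}|}{d_kd_l}.$$
Take $X\in\mathcal E$ with $\|X\|_*\le1$, and put $\Phi_{kl}=dX_{kl}/(d_kd_l)$. Then $|\Phi_{kl}|\le1$ and $\sum_ld_l\Phi_{kl}=0$. We first construct a design whose covariance matrix is within $o(1)$ of $\Delta^{rej}+X/32$.

Given $S\cap S'$ and $D$, split $D$ uniformly at random into pairs $\{k_i,l_i\}$, $i=1,\dots,\nu$. Let $f_i=1_{\{k_i\}}-1_{\{l_i\}}$. If the $\xi_i$ are independent symmetric signs, then
$$\frac12(1_S+1_{S'})+\frac12\sum_i\xi_if_i \tag{4.3}$$
is the indicator vector of a rejective sample. We use instead symmetric signs with correlations
$$c_{ij}=\frac{(2\nu-1)(2\nu-3)}{128\,d^3}\,f_i'\Phi f_j\;1\{\nu\le2d\},\qquad i\ne j.$$

Such signs exist, because $|c_{ij}|\le1/\nu$. Indeed, match the indices $1,\dots,\nu$ uniformly at random, leaving out at most one. Two given indices are matched with a probability $\omega\ge1/\nu$. Give each matched couple the correlation $c_{ij}/\omega$, and make the couples and any remaining sign independent.

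The modified vector (4.3) still defines a sample of size $n$ with inclusion probabilities $p$. Two given disjoint pairs $\{k,k'\}$ and $\{l,l'\}$ in $D$ both occur with probability $1/\{(2\nu-1)(2\nu-3)\}$. The covariance of units $k\ne l$ is therefore changed by
$$\frac1{512\,d^3}\sum_{k',l'}(\Phi_{kl}-\Phi_{k'l}-\Phi_{kl'}+\Phi_{k'l'})\;pr(k,l,k',l'\in D,\ \nu\le2d),$$
where the sum is restricted to four distinct units.

Now insert (4.1). The excluded couples $(k',l')$ have total weight $\sum d_{k'}d_{l'}=O(d)$. In the unrestricted sum, the last three terms in $\Phi$ contribute zero. The change is thus
$$\frac{d_kd_l}{32\,d}\{\Phi_{kl}+o(1)\},$$
as required.

The covariance matrices of designs of size $n$ with inclusion probabilities $p$ form a compact convex set $\mathcal C\subset\Delta^{rej}+\mathcal E$. For every linear form $\ell$ of norm one on $\mathcal E$, the construction gives
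$$\max_{Y\in\mathcal C}\ell(Y-\Delta^{rej})\ge1/32-o(1).$$
On the other hand, $\ell(\Sigma-\Delta^{rej})\le1/64+o(1)$ by (4.2). For large $d$, no linear form separates $\Sigma$ from $\mathcal C$. Hence $\Sigma\in\mathcal C$. ∎

## 5. Second-order inclusion probabilities

The two main theorems now follow. In both, $b=b(\pi)$ is the solution of (2.5).

**Theorem 5.1.** *Let $\pi\in(0,1)^N$, let $\|a_k\|\le1$ for all $k$, and let $H$ be given by (2.1).*

*(i) There is a sampling design with inclusion probabilities $\pi$ and*
$$\pi_{kl}=\pi_k\pi_l-b_kb_lH_{kl},\qquad k\ne l. \tag{5.1}$$

*(ii) Algorithm 1 has inclusion probabilities exactly $\pi$, and satisfies (5.1) up to an error of at most $CN^5\eta$.*

*(iii) Assertion (i) becomes false if the bound 1 on $\|a_k\|$ is replaced by any larger constant.*

*Proof.* In Case I, the algorithm stops at a vertex $\pi(T)=1_S$. There $b=0$ and $F=1_S1_S'$, so Lemma 3.3 gives (ii).

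The designs on $U$ form a compact simplex. Letting $\eta\to0$ along a sequence for which the designs converge proves (i).

For (iii), take $N=2$, $\pi_1=\pi_2=f$ and $a_1=a_2=\sqrt\varepsilon$ with $\varepsilon>1$. Subtracting the two equations (2.5) shows that any nonnegative solution has $b_1=b_2=b$. Then
$$\frac{b(1+\varepsilon b)}{1+2\varepsilon b}=f(1-f),$$
so that $b\sim f$ as $f\to0$. Formula (5.1) would give $\pi_{12}\sim(1-\varepsilon)f^2<0$. ∎

**Theorem 5.2.** *There are absolute constants $d_0$ and $\varepsilon_0>0$ with the following property. Suppose that $n=\sum_k\pi_k$ is an integer, that $d(\pi)\ge d_0$, and that $\|a_k\|^2\le\varepsilon_0$ for all $k$. Then there is a design of fixed size $n$, with inclusion probabilities $\pi$, which satisfies (5.1) with $H$ given by (2.2).*

*In particular, taking all $a_k=0$, there is a design of size $n$ such that*
$$\pi_k\pi_l-\pi_{kl}=c_kc_l\quad(k\ne l),\qquad c_k=b_k/\sqrt m.$$

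*Proof.* Take $d_0\ge\max(8,d_1)$ and $\varepsilon_0=d_0^{-2}$, and run Algorithm 1 in Case II. The final point $p=\pi(T)$ has sum $n$, and $d=d(p)$ lies in $[d_0,d_0+1]$.

At this point, (2.2) gives $h_k=O(1/d_0)$. By (2.5) and (2.2), it follows that
$$b_k(p)=d_k(p)\{1+O(1/d_0)\},\qquad H_{kl}=d^{-1}\{1+O(1/d_0)\},$$
with absolute implied constants. Also $\Delta(p)\mathbf 1=0$. If $d_0$ is large enough, Lemma 4.2 therefore applies to $\Delta(p)$ on the undecided units.

Complete the sample with the design given by that lemma. We obtain a sample of size $n$ such that
$$E\{1_S\mid\pi(T)\}=\pi(T),\qquad E\{1_S1_S'\mid\pi(T)\}=F(\pi(T)).$$
We conclude by Lemma 3.3, letting $\eta\to0$ as before. ∎

Some lower bound on $d(\pi)$ is needed in Theorem 5.2. For $\pi=(0.9,0.9,0.1,0.1)'$ and $a_k=0$, equation (2.5) gives $b_k=0.12$, and (5.1) gives $\pi_{34}=-0.02$.

We call the limits obtained in these two proofs *moment-preserving designs*. Their $\pi_{kl}$ are easy to compute, since the iteration of Lemma 2.1 converges geometrically.

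Drawing a sample costs more. In Case I, an accuracy $\delta$ in (5.1) takes an expected number of steps polynomial in $N$ and $1/\delta$. Each step requires the weights, the solution of (3.3) and a spectral decomposition, so the procedure is much slower than the cube method.

Theorem 5.2 is an existence result, and we have not tried to make its constants usable. For a fixed-size procedure with explicit constants, one can take $d_0=8$ and $\varepsilon\le1/32$, and land by ordered pivotal sampling. That design has nonpositive covariances [7], so the landing variance is at most $2d(\pi(T))\|z\|_\infty^2\le18\|z\|_\infty^2$. The same bound holds for $z'\Delta(\pi(T))z$, by (2.6). As $\eta\to0$, the total variance then differs from $z'\Delta(\pi)z$ by at most $18\|z\|_\infty^2$.

## 6. Interest of moment-preserving designs

Throughout this section the design is moment-preserving, and $h=\max_kh_k$ is evaluated at $b(\pi)$. We have $h<1$ by (2.7). Moreover, $h\le\varepsilon$ in Case I and $h\le4\varepsilon+1/d(\pi)$ in Case II.

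### 6.1. Variance and balance

Take $a_k=\Omega^{-1/2}\check x_k$. By (2.3), the variance of the HT estimator is exactly (1.3), with an additional unpenalized intercept in Case II. In particular,
$$V(\hat t_{x\pi})\preceq\Omega.$$
The weights are $b_k=\pi_k(1-\pi_k)/(1-\kappa_k)$, where the leverages $\kappa_k$ sum to at most $q+1$. In Case I, replacing $a_k$ by $2^{-1/2}(1,a_k')'$ doubles $\Omega$ and bounds the variance of the sample size by 2.

The matrix $\Omega$ can always be chosen small. Suppose, without loss of generality, that the $\check x_k$ span $\mathbb R^q$. By the theorem of Kiefer and Wolfowitz [17], there is a probability vector $\omega$ such that $\check x_k'(\sum_l\omega_l\check x_l\check x_l')^{-1}\check x_k\le q$ for all $k$. For any permitted value of $\varepsilon$, we may therefore take $\Omega=(q/\varepsilon)\sum_l\omega_l\check x_l\check x_l'$. If $\hat\beta$ attains the minimum in (1.1) with the weights $b(\pi)$, then
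$$V_{app}\le V(\hat t_{y\pi})\le V_{app}+\frac q\varepsilon\max_k(\check x_k'\hat\beta)^2. \tag{6.1}$$

For $\varepsilon=1$, no design can improve the last term in general by more than a factor 4. To see this, let $\check x_k$ be the vector of indicators of $q$ strata, each with a half-integer expected sample size. Under any design, each stratum size has variance at least $1/4$. Averaging over $\beta\in\{-1,1\}^q$ then gives a variable $y=x'\beta$ with $V_{app}=0$ and variance at least $q/4$.

With $A=(a_1,\dots,a_N)$, Theorem 5.1 says that the covariance matrix of $1_S$ equals $(B^{-1}+A'A)^{-1}$. For the Gram–Schmidt walk with robustness parameter $3/4$, the result of [16] is the upper bound $(3I+A'A)^{-1}$. By (2.6), $1/b_k\ge\max(3,1/\pi_k)$. Our design thus satisfies that bound too, and a much stronger one when the sampling fraction is small.

### 6.2. Maximum design-effect

In Case II, taking $\beta=0$ and $\alpha=t_y/n$ in (2.3), and using $b_k\le\pi_k$, gives
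$$V(\hat t_{y\pi})\le\sum_k\pi_k(\check y_k-t_y/n)^2.$$
Even with irrelevant balancing variables, the design is therefore never worse than sampling with replacement.

With equal probabilities $f=n/N$, we have $\kappa_k\le fh$, and hence $b_k\le f(1-f)/(1-fh)$. The variance under simple random sampling is $f(1-f)N(N-1)^{-1}\sum_k(z_k-\bar z)^2$. The maximum design-effect over all nonconstant variables thus satisfies
$$DMAX\le\frac{N-1}{N-nh}.$$
For ordered pivotal sampling with $N/n$ an integer, Chauvet [7] found the larger value $(N-1)/(N-n)$.

### 6.3. Normal approximation

Low-order inclusion probabilities do not determine the limit law (Chen [8]), so we return to the construction.

**Theorem 6.1.** *Let $V=V(\hat t_{y\pi})>0$ and $\zeta=\|z\|_\infty/\sqrt V$. In both cases, with $Z$ a standard normal variable,*
$$\sup_u\Big|pr\Big(\frac{\hat t_{y\pi}-t_y}{\sqrt V}\le u\Big)-pr(Z\le u)\Big|\le C(\zeta^{1/4}+\varepsilon^{1/6}).$$

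*Proof.* We may assume $V=1$ and $\varepsilon\le1/4$. Then $h_k\le1/4$ and $\kappa_k\le1/12$ at every point $p$ of the walk.

We first bound $Q$, in the notation of Lemma 3.1. Write $\|r\|_b^2=\sum_kb_kr_k^2$. By (3.2), $\|g\|_b\le\|r\|_b/12$. Then (3.1) gives $\|r\|_b\le\frac43\|u\|_b$, which means that $LBL'\preceq\frac{16}9B$. Hence
$$\mathcal T(B)\preceq\tfrac49JBJ'\preceq\tfrac49B.$$
Summing the series, we get $Q\preceq\frac95B$ and $LQL'\preceq4B$.

Let $V(p)=z'\Delta(p)z$, and let $e=J'z$ be the vector of residuals at $p$. By (2.4), $\nabla V=L'(e\circ e)$. By (3.3), $z'Qz\ge\sum_kb_ke_k^2$. Therefore
$$\nabla V'Q\nabla V\le4\sum_kb_ke_k^4\le4\|e\|_\infty^2\,z'Qz. \tag{6.2}$$
The minimizer in (2.3) has $\|\beta\|^2\le V(p)$, and in Case II its intercept is the weighted mean of the $z_k-a_k'\beta$. Thus
$$\|e\|_\infty\le2\zeta+2\sqrt{\varepsilon V(p)}. \tag{6.3}$$

For real $\theta$, consider
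$$\psi(p)=\exp\{i\theta z'(p-\pi)-\theta^2V(p)/2\}.$$
Lemma 3.2 gives $\mathcal LV=-2z'Qz$. The terms in $\theta^2$ therefore cancel, and
$$\mathcal L\psi=\psi\,\{-i\theta^3z'Q\nabla V+\theta^4\nabla V'Q\nabla V/4\}.$$
We apply (6.2), (6.3) and the Cauchy–Schwarz inequality. The factor $|\psi|=e^{-\theta^2V(p)/2}$ absorbs the powers of $\theta^2V(p)$, so that
$$|\mathcal L\psi|\le C\theta^2(|\theta|\zeta+\theta^2\zeta^2+\sqrt\varepsilon)\,z'Qz.$$
Also, $E\sum_{t<T}\gamma_tz'Q(\pi(t))z$ is the variance of $z'\pi(T)$. Its upper limit as $\eta\to0$ is at most 1.

In Case I, $\psi(\pi(T))=e^{i\theta(\hat t_{y\pi}-t_y)}$. In Case II, the landing adds a centered variable with conditional variance $V(\pi(T))\le C\zeta^2$. The expectations of these two quantities then differ by at most $C\theta^2\zeta^2$.

Letting $\eta\to0$ in (3.4), we obtain
$$\big|Ee^{i\theta(\hat t_{y\pi}-t_y)}-e^{-\theta^2/2}\big|\le C\theta^2\{|\theta|\zeta+(1+\theta^2)\zeta^2+\sqrt\varepsilon\}.$$
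Let $\Theta=(\zeta^{1/4}+\varepsilon^{1/6})^{-1}$, which we may assume to be at least 1. Esseen's smoothing inequality bounds the distance in the theorem by
$$C(\Theta^3\zeta+\Theta^4\zeta^2+\Theta^2\sqrt\varepsilon+\Theta^{-1})\le C/\Theta.\qquad∎$$

### 6.4. Variance estimation

By (2.6) and (5.1), $|\pi_{kl}/(\pi_k\pi_l)-1|\le h<1$ for $k\ne l$. All the $\pi_{kl}$ are therefore positive. With $\pi_{kk}=\pi_k$, the estimator
$$\hat V=\sum_{k,l\in S}\frac{\pi_{kl}-\pi_k\pi_l}{\pi_{kl}}\,\check y_k\check y_l$$
is explicit and exactly unbiased. Its consistency requires no information on higher-order inclusion probabilities.

**Theorem 6.2.** *Let $V_0=\sum_kb_k\check y_k^2$. Then*
$$E|\hat V-V|\le\frac{3\|z\|_\infty\sqrt{V_0}+2hV_0}{1-h}.$$

*Proof.* For all $k$ and $l$, put
$$Y_{kl}=\frac{b_kb_lH_{kl}}{\pi_k\pi_l},\qquad\Xi_{kl}=\frac1{1-Y_{kl}},\qquad W_{kl}=z_kz_lY_{kl}\Xi_{kl}.$$
We have $Y\succeq0$ and $|Y_{kl}|\le h$. The geometric series and Schur's theorem show that $\Xi\succeq0$ and $W\succeq0$. With $w_k=(1-\pi_k)z_k^2+W_{kk}$,
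$$\hat V=w'1_S-1_S'W1_S=\text{constant}+(w-2W\pi)'(1_S-\pi)-(1_S-\pi)'W(1_S-\pi).$$

We use $\Delta(\pi)\preceq B$ for both random terms. The quadratic form is nonnegative, with mean at most $\sum_kb_kW_{kk}\le hV_0/(1-h)$. Its mean absolute deviation is at most twice this bound.

The linear term has standard deviation at most $\|w\|_b+2\|W\pi\|_b$. We have $0\le w_k\le z_k^2/(1-h)$. With $K=B^{1/2}HB^{1/2}$, we also have
$$\|W\pi\|_b\le\|z\|_\infty\|(K\circ\Xi)B^{1/2}z\|,\qquad0\preceq K\circ\Xi\preceq I\circ\Xi\preceq(1-h)^{-1}I.$$
Both $\|w\|_b$ and $\|W\pi\|_b$ are thus at most $\|z\|_\infty\sqrt{V_0}/(1-h)$, and the result follows. ∎

Consider finally a sequence of populations with $\varepsilon\to0$, $\zeta\to0$ and $V_0=O(V)$. Since $V\le\frac43d(\pi)\|z\|_\infty^2$, we have $d(\pi)\to\infty$, and hence $h\to0$. By Theorems 6.1 and 6.2, $(\hat t_{y\pi}-t_y)/\hat V^{1/2}$ converges in law to the standard normal distribution. The usual confidence intervals are then valid under the design alone, with no model for $y$ and no separate condition on the number of balancing variables.
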